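# Short proofs of the Rödl–Sales bounds for clique coverings of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rödl and Sales bounded the number of independent sets needed to cover the non-edges of a $k$-uniform hypergraph with bounded degrees. We give a short, self-contained proof of their bounds. The lower bounds come from counting perfect matchings, and the upper bounds from one deletion rule fixed in advance. We also prove their theorem on linear hypergraphs without design theory, and improve their general upper bound $O(d^{k/2}\log n)$ to $O(d^2\log n)$ for $k\ge5$.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. A *non-edge* is a $k$-set of vertices that is not an edge, and a set is *independent* if it contains no edge. A *cover* of a $k$-graph $G$ is a list of independent sets such that every non-edge lies in one of them. The least length of a cover is denoted $\vartheta(G)$. It is the clique covering number of the complement of $G$.

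Write $\deg(S)$ for the number of edges containing $S$. Call $G$ *$d$-balanced* if
$$\deg(S)\le d^{(k-|S|)/(k-1)}\qquad\text{whenever }1\le |S|<k.$$
Let $b(n,d,k)$ be the maximum of $\vartheta(G)$ over $d$-balanced $k$-graphs on $n$ vertices. Let $\vartheta(n,d,k)$ be the maximum over the larger class of $k$-graphs on $n$ vertices with maximum degree at most $d$.

Throughout, $d\ge 2$ and $n\ge k\ge2$ (for $n<k$ there is nothing to cover). Logarithms are natural. The positive constants $c,C$ and all implied constants depend only on $k$.

### Known results

For graphs, Alon [1] proved $\vartheta(n,d,2)=O(d^2\log n)$. Eaton and Rödl [5] showed that for large $n$ this is sharp up to a factor $O(\log d)$. The main result of Rödl and Sales extends these bounds to hypergraphs.

**Theorem 1** ([6, Theorems 2.1 and 2.2]).

(a) For every $k\ge 2$,
$$c\,\frac{d^{k/(k-1)}}{\log d}\log\frac{n^{k-1}}{d}\ \le\ b(n,d,k)\ \le\ C\,d^{k/(k-1)}\log n .$$
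In particular, the lower bound also holds for $\vartheta(n,d,k)$.

(b) If $k\ge3$, then $\vartheta(n,d,k)\le C\,d^{k/2}\log n$.

(c) If $k$ is even, then $\vartheta(n,d,k)\ge c\,\dfrac{d^2}{\log d}\log\dfrac nd$.

They also treated *linear* $k$-graphs, in which any two edges share at most one vertex.

**Theorem 2** ([6, Theorem 2.3]). For $k\ge3$ and large $n$, the maximum of $\vartheta(G)$ over linear $k$-graphs on $n$ vertices lies between $c\,n^{k/(k-1)}/(\log n)^{1/(k-1)}$ and $C\,n^{k/(k-1)}\log n$.

For $k\ge3$, we know of no better bounds and no other proofs.

### What is new

Section 2 is a complete proof of Theorem 1. It replaces both of the long arguments in the original proof.

* **Lower bounds.** In [6], linear $k$-graphs of bounded degree are built edge by edge, tracking saturated vertices and used pairs, and their number is then estimated. We instead place perfect matchings between the rows of fixed tables. The degree conditions hold automatically, and the number of $k$-graphs is exactly a power of a factorial. The count in [6] uses $d\le 2n/k$, whereas ours covers the whole range of the theorem.

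* **Upper bounds.** The proof of (b) in [6] uses an auxiliary $(k-1)$-graph, an adaptive cleaning procedure with two operations, and two families of bad events. We decide in advance which vertex of each edge to delete. One union bound then serves for both (a) and (b).

The last two sections are not needed for Theorem 1. Section 3 proves Theorem 2 from scratch. The proof in [6] relies on Keevash's enumeration of designs and a theorem of Grable, Phelps and Rödl (see [6, Theorems 5.2 and 5.3]). Those tools also give a version for full Steiner systems, which we do not treat. Section 4 proves the following new bound.

**Theorem 3.** For every $k\ge2$ we have $\vartheta(n,d,k)\le C\,d^2\log n$. If $k\ge4$ and $n\ge kd^{3/2}$, then $\vartheta(n,d,k)\ge d^2/64$, so the exponent $2$ cannot be lowered.

Rödl and Sales [6, Section 6.1] ask for the order of $\vartheta(n,d,k)/\log n$ as $n\to\infty$. Theorems 1(c) and 3 determine it up to a factor $O(\log d)$ for every even $k$. For odd $k\ge5$ that question remains open.

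### Ideas taken from earlier work

Sampling followed by deletion is Alon's method [1]. Counting covers comes from [5, 6]. We take the use of disjoint cliques, and the blow-up for (c), from [6]. Our matchings form a lift, in the sense of [2], of a complete $k$-partite $k$-graph. Unions of matchings are counted in [3] for a different parameter, with no condition on the degrees of larger sets. Our deletion rule is modelled on the ordering of vertices by degree in triangle listing [4].

## 2. Proof of Theorem 1

We use two standard observations.

**(A)** *If a random independent set contains each non-edge with probability at least $\pi>0$, then $\vartheta(G)\le\lceil \pi^{-1}k\log n\rceil$.*

Indeed, after that many independent trials, the expected number of uncovered non-edges is at most $\binom nk n^{-k}<1$.

**(B)** *Let $\mathcal G$ be a family of $k$-graphs on one vertex set, all of whose independent sets belong to one collection of at most $L$ sets. Then some $G\in\mathcal G$ has $\vartheta(G)\ge \log|\mathcal G|/\log L$.*

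Indeed, a cover determines its $k$-graph, because the non-edges are exactly the $k$-subsets of its members. Padding the covers with empty sets to length $t=\max_{G\in\mathcal G}\vartheta(G)$ gives $|\mathcal G|\le L^t$.

### 2.1. Upper bounds

In each edge $e$, mark a vertex $v(e)$ that maximises $\deg(e\setminus\{v\})$ over $v\in e$. Put
$$\deg^*(S)=|\{e\in G:\ v(e)\in S\subseteq e\}|.$$

**Lemma 4.** If $r\ge1$ and $\deg^*(S)\le r^{k-|S|}$ whenever $1\le|S|<k$, then $\vartheta(G)=O(r^k\log n)$.

*Proof.* Put each vertex in $W$ independently with probability $p=1/(3kr)$. The set $I=W\setminus\{v(e):e\in G,\ e\subseteq W\}$ is independent.

Fix a non-edge $X$ and condition on $X\subseteq W$. If $X\not\subseteq I$, then some edge $e\subseteq W$ has its marked vertex in $S=e\cap X$, and $S\ne X$. This has probability at most
$$\sum_{\emptyset\ne S\subsetneq X}\deg^*(S)\,p^{k-|S|}\le\sum_{j=1}^{k-1}\binom kj(3k)^{-j}\le\sum_{j\ge1}3^{-j}=\frac12. \tag{1}$$
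Hence $\Pr(X\subseteq I)\ge p^k/2$, and (A) applies. ∎

Since $\deg^*\le\deg$, the upper bound in **(a)** is the case $r=d^{1/(k-1)}$.

For **(b)**, take $r=k\sqrt d$. If $1\le|S|\le k-2$, then $\deg^*(S)\le d\le r^{k-|S|}$. If $|S|=k-1$, let $e_1,\dots,e_s$ be the edges counted by $\deg^*(S)$, and put $T_i=e_i\setminus\{v(e_i)\}$. The $T_i$ are distinct, since $T_i\cup S=e_i$, and they meet $S$, since $k\ge3$. The marking rule gives $\deg(T_i)\ge\deg(S)\ge s$. At most $kd$ edges meet $S$, and each contains at most $k$ of the $T_i$. Therefore
$$s^2\le\sum_{i=1}^s\deg(T_i)\le k^2d .$$
So $s\le r$, and Lemma 4 gives (b).

### 2.2. Lower bounds

**Lemma 5.** For all positive integers $q,m$, there is a $k$-graph $G$ on $kqm$ vertices such that $\deg(S)\le(2q-1)^{k-|S|}$ whenever $1\le|S|<k$, and
$$\vartheta(G)\ge\frac{q^k\log m}{2k\log(q+1)}.$$

*Proof.* Arrange the vertices in $k$ tables, each with $q$ rows and $m$ columns. Take two kinds of edges.

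* In each table, take all $k$-subsets of each column.
* For each of the $q^k$ ways to pick one row from every table, take any perfect matching of these rows. This means $m$ disjoint edges, each with one vertex in every picked row.

Each matching can be chosen in $(m!)^{k-1}$ ways and can be read off from the resulting $k$-graph. So we obtain exactly $(m!)^{(k-1)q^k}$ different $k$-graphs.

A set of size $k-j$, where $1\le j<k$, lies in at most $(q-1)^j$ edges of the first kind. It lies in at most $q^j$ edges of the second kind, at most one for each choice of the $j$ missing rows. Its degree is therefore at most $(2q-1)^j$.

An independent set has at most $k-1$ vertices in each of the $km$ columns. There are at most $(q+1)^{(k-1)km}$ sets with this property. By (B) and the inequality $m!\ge m^{m/2}$, one of our $k$-graphs satisfies
$$\vartheta(G)\ge\frac{(k-1)q^k\log (m!)}{(k-1)km\log(q+1)}\ge\frac{q^k\log m}{2k\log(q+1)}.\qquad ∎$$

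It remains to choose $q$ and $m$. Put $r=d^{1/(k-1)}$ for (a), and $r=d$ for (c). If $r\ge n$, the claimed lower bound is not positive. If $r<n<2k$, it is at most $1$ for small $c$, and the edgeless $k$-graph has $\vartheta=1$. Otherwise set
$$q=\max\{1,\lfloor r/(2k)\rfloor\},\qquad m=\lfloor n/(kq)\rfloor\ge2 .$$
Then
$$2q-1\le r,\qquad q\ge\frac r{4k},\qquad q+1\le d,\qquad \frac nr\le 2km\le m^{k+1}. \tag{2}$$
Adding isolated vertices cannot decrease $\vartheta$, so examples on $kqm\le n$ vertices suffice.

For **(a)**, the $k$-graph of Lemma 5 is $d$-balanced by (2), and
$$\vartheta(G)=\Omega\!\left(\frac{r^k\log(n/r)}{\log d}\right)=\Omega\!\left(\frac{d^{k/(k-1)}}{\log d}\log\frac{n^{k-1}}d\right).$$

For **(c)**, apply Lemma 5 with uniformity $2$. By (2), this gives a graph $F$ on $2qm$ vertices with maximum degree at most $d$ and $\vartheta(F)=\Omega(d^2\log(n/d)/\log d)$. Replace the vertices $u$ of $F$ by disjoint sets $B_u$ of size $k/2$, and replace each edge $uw$ by $B_u\cup B_w$. The resulting $k$-graph $G$ has $kqm$ vertices and maximum degree at most $d$. The map $I\mapsto\{u:B_u\subseteq I\}$ turns a cover of $G$ into a cover of $F$, so $\vartheta(G)\ge\vartheta(F)$.

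This completes the proof of Theorem 1. ∎

## 3. Linear hypergraphs: proof of Theorem 2

A linear $k$-graph on $n$ vertices is $n$-balanced, so Theorem 1(a) gives the upper bound.

For the lower bound, (B) calls for many linear $k$-graphs with small independence number. Such $k$-graphs are known to exist [7]. We show directly that the random greedy process produces enough of them. Let $n$ be large, and put
$$M=\left\lfloor\frac{n^2}{20k^6}\right\rfloor,\qquad a=\left\lceil\Big(\frac{3n^k\log n}{M}\Big)^{1/(k-1)}\right\rceil=\Theta\!\left(n^{\frac{k-2}{k-1}}(\log n)^{\frac1{k-1}}\right).$$

Choose $M$ edges one at a time, each uniformly among the *available* $k$-sets, namely those sharing no pair with an earlier edge. Call a vertex set *crowded* if more than a $k^{-2}$ fraction of its pairs lie in chosen edges. By the union bound, at least half of the $k$-subsets of an uncrowded set are available. The whole vertex set is never crowded, since $M\binom k2\le k^{-2}\binom n2$. So the process runs for all $M$ steps. As $k\ge3$, it produces any given $k$-graph with probability at most
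$$M!\,\Big(2\Big/\binom nk\Big)^M\le n^{-M/2}. \tag{3}$$

Fix an $a$-set $A$. At each step, whatever the history, the new edge has at least two vertices in $A$ with probability at most $2\binom k2(a/n)^2\le(ka/n)^2$. For $A$ to become crowded, this must happen at least $h=\lceil a^2/(2k^4)\rceil$ times. We have $M(ka/n)^2\le h/10$ and $h\ge a\log n$. So $A$ becomes crowded with probability at most
$$\binom Mh(ka/n)^{2h}\le(\mathrm e/10)^h\le \mathrm e^{-h}\le n^{-a}.$$

While $A$ is uncrowded, each new edge lies inside $A$ with conditional probability at least $\frac12\binom ak/\binom nk\ge\frac13(a/n)^k$. So $A$ remains both uncrowded and independent with probability at most $\exp(-\frac13M(a/n)^k)\le n^{-a}$.

Thus an independent $a$-set exists with probability at most $2\binom na n^{-a}\le\frac12$. By (3), at least $\frac12n^{M/2}$ linear $k$-graphs have no independent $a$-set. There are at most $n^a$ sets of size less than $a$. By (B), one of these $k$-graphs satisfies
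$$\vartheta(G)\ge\frac{M}{3a}=\Omega\!\left(\frac{n^{k/(k-1)}}{(\log n)^{1/(k-1)}}\right).\qquad ∎$$

## 4. The exponent 2: proof of Theorem 3

### Upper bound

We modify the sampling in Lemma 4. Sets of large degree are selected whole, and the sampling rate is lowered near each selected set.

Let $G$ have maximum degree at most $d$. For $1\le|S|<k$, put $r(S)=\deg(S)^{1/(k-|S|)}$, and call $S$ *heavy* if $r(S)>d^{2/k}$. Since $\deg(S)\le d$, a heavy set has more than $k/2$ vertices. Hence *any two heavy subsets of a $k$-set intersect.*

Let $N(S)$ be the union of $S$ and all edges meeting $S$. Note that $X$ meets $N(S)$ if and only if $S$ meets $N(X)$. Put $\delta=1/(2^{k+1}k^2)$, and construct an independent set $I$ as follows.

1. Declare each heavy set $S$ *active*, independently, with probability $\delta\deg(S)/d^2$.
2. For each vertex $v$, let $r_v$ be the maximum of $d^{2/k}$ and all $r(S)$ with $S$ active and $v\in N(S)$.
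3. Put all vertices of active sets in $W$. Put every other vertex $v$ in $W$, independently, with probability $1/(3kr_v)$.
4. Obtain $I$ from $W$ by deleting the vertices of all edges contained in $W$.

Fix a non-edge $X$. By (A), it suffices to show that $\Pr(X\subseteq I)=\Omega(d^{-2})$.

We have $|N(X)|\le k^2d$, and $\sum_{S\ni v}\deg(S)\le 2^kd$ for each vertex $v$. So the expected number of active sets meeting $N(X)$ is at most $k^2d\cdot2^kd\cdot\delta/d^2=\frac12$. We define an event $E$ in two cases.

*If $X$ has no heavy subset,* let $E$ be the event that no active set meets $N(X)$. On $E$ we have $r_v=d^{2/k}$ for all $v\in X$, so
$$\Pr(E\text{ and }X\subseteq W)\ge\frac12\,(3kd^{2/k})^{-k}=\Omega(d^{-2}).$$

*Otherwise,* choose a heavy $S\subset X$ with $r(S)$ maximum. Let $E$ be the event that $S$ is active and no other active set meets $N(X)$. On $E$ we have $r_v\le r(S)$ for all $v\in X$, so
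$$\Pr(E\text{ and }X\subseteq W)\ge\frac{\delta\deg(S)}{2d^2}\,\big(3k\,r(S)\big)^{-(k-|S|)}=\Omega(d^{-2}),$$
because $r(S)^{k-|S|}=\deg(S)$.

In either case, condition on any family of active sets for which $E$ holds, and on $X\subseteq W$. The vertices of $N(X)\setminus X$ lie in no active set, so they are still sampled independently as in step 3.

Let $e$ be an edge with $T=e\cap X\ne\emptyset$. We claim that $r_v\ge r(T)$ for every $v\in e$. If $T$ is not heavy, then $r_v\ge d^{2/k}\ge r(T)$. If $T$ is heavy, we are in the second case and $T$ meets $S$. Then $e\subseteq N(S)$, so $r_v\ge r(S)\ge r(T)$.

Consequently, the conditional probability that some edge inside $W$ meets $X$ is at most
$$\sum_{\substack{\emptyset\ne T\subsetneq X\\ \deg(T)>0}}\deg(T)\,\big(3k\,r(T)\big)^{-(k-|T|)}\le\sum_{j=1}^{k-1}\binom kj(3k)^{-j}\le\frac12,$$
as in (1). Hence $\Pr(X\subseteq I)=\Omega(d^{-2})$, as required.

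### Lower bound

Let $k\ge4$ and $q=\lfloor\sqrt{d/2}\rfloor$. Take pairwise disjoint sets $A_i,B_i,C_i$, for $1\le i\le q^2$, with $|A_i|=|B_i|=q$ and $|C_i|=k-2$. This uses at most $kq^3\le n$ vertices. Take as edges:

* all sets $C_i\cup P$, where $P$ is a pair inside $A_i$ or inside $B_i$;
* for each $i<j$, one $k$-subset of $C_i\cup C_j$, which exists because $2(k-2)\ge k$.

The maximum degree is at most $2\binom q2+q^2-1\le d$. The $q^4$ sets $C_i\cup\{x,y\}$ with $x\in A_i$ and $y\in B_i$ are non-edges. The union of any two of them contains an edge, so no independent set contains two of them. Hence $\vartheta(n,d,k)\ge q^4\ge d^2/64$. ∎
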